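# Serre cyclotomic algebras by counting extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pfeifer computed the entropy of the Serre functor of a Serre cyclotomic algebra, bounded the complexity of its trivial extension, and classified the Serre cyclotomic graded path algebras and smooth graded gentle algebras. We give simpler proofs, based on one counting lemma. They need no calculus of entropies, repetitive algebras, surface models or spectral theory of Coxeter transformations.

## 1. The theorem and what is new

Let $K$ be an algebraically closed field, $D=\operatorname{Hom}_K(-,K)$, and $A$ a proper dg $K$-algebra with $H^*(A)\neq0$. Modules are left modules. Tensor products of modules are derived and taken over $A$. Write $\nu=DA\otimes-$ and $\operatorname{Hom}^j(X,Y)=\operatorname{Hom}(X,Y[j])$.

Let $l,m,n$ be integers with $l\ge1$ and $n\ne0$. Following [P], $A$ is **$(l,m,n)$-Serre cyclotomic** if the bimodule $DA$ is invertible and there are morphisms $f_1,\dots,f_l\colon A\to(DA)^{\otimes -n}[m]$ in the derived category of bimodules with
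$$\operatorname{Cone}(f_l)\otimes\cdots\otimes\operatorname{Cone}(f_1)=0 .$$

This property is a derived Morita invariant. Indeed, conjugation by an invertible $A'$-$A$-bimodule $P$ is exact and monoidal. It sends $DA$ to $DA'$, because $P\otimes_ADA\cong D(P^{-1})\cong DA'\otimes_{A'}P$.

For $Z\in\operatorname{perf}A$, let $\delta_t(Z)$ be the infimum of $\sum_i e^{n_it}$ over all ways of writing some $Z\oplus Z'$ as an iterated extension of objects $A[n_i]$. This function is subadditive on triangles, and $\delta_t(Z[1])=e^t\delta_t(Z)$. The entropy [DHKK] and lower polynomial entropy [FFO] of $\nu$ are
$$h_t(\nu)=\lim_{N\to\infty}\frac{\log\delta_t(\nu^NA)}N,\qquad h^{\rm pol}(\nu)=\liminf_{N\to\infty}\frac{\log\delta_0(\nu^NA)-Nh_0(\nu)}{\log N}.$$

The following statement collects the main results of [P]. Graded algebras are regarded as dg algebras with zero differential.

**Theorem (Pfeifer).**

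**(a)** If $A$ is $(l,m,n)$-Serre cyclotomic, then $h_t(\nu)=\frac mn t$ for all $t\in\mathbb R$, and $h^{\rm pol}(\nu)\le l-1$.

**(b)** Suppose moreover that $A$ is a finite-dimensional algebra in degree $0$ of finite global dimension. Then $T=A\ltimes DA$ has global complexity at most $l$. That is, the minimal projective resolution $R_\bullet$ of every finite-dimensional $T$-module satisfies $\dim R_j=O(j^{l-1})$.

**(c)** A connected, homologically smooth and proper graded gentle algebra is Serre cyclotomic if and only if it is derived equivalent to a path algebra of type $\mathbb A$ or $\tilde{\mathbb A}$ in degree $0$.

**(d)** A connected proper graded path algebra is Serre cyclotomic if and only if it is derived equivalent to a path algebra of Dynkin or affine type in degree $0$.

### Comparison with the known proofs

The only previous proofs I know are those of [P], which for (c) rely on Chang–Elagin–Schroll [CES]. What is new here are the proofs of (a), (b) and the "only if" parts of (c) and (d).

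| Part | The known proof uses | This is replaced by |
|---|---|---|
| (a) | a second tower of triangles for the inverse functor; rules for the entropy of composites and powers; a comparison lemma from [FFO] | the fact that a nonzero object has nonzero cohomology |
| (b) | the repetitive algebra; Happel's equivalence and its compatibility with $\nu$; a case distinction on a sign | one long exact sequence |
| (c) | the entropy formula of [CES], proved with the surface model | applying $\nu$ to uniserial modules and to one explicit complex |
| (d) | the Ext formula for entropy; preinjective modules; the theorem that wild Coxeter transformations have spectral radius $>1$ | one triangle for each vertex |

The proof of (a) also gives the sharper two-sided estimate (3) below. For the "if" parts I claim no simplification. Pfeifer's short argument is included in §7 for completeness.

### Quoted results

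Parts (a) and (b) use only basic homological algebra. Parts (c) and (d) use the following facts.

* **(F1)** A connected finite-dimensional graded gentle algebra of finite global dimension is derived equivalent to a path algebra of type $\mathbb A$ if its quiver is a tree [AH]. (On a tree, shifting the projectives removes the grading.) If the underlying graph has exactly one cycle, the algebra is derived equivalent to a graded path algebra of an acyclic quiver of type $\tilde{\mathbb A}$ [KY].
* **(F2)** A Dynkin path algebra satisfies $(DA)^{\otimes n}\cong A[m]$ as bimodules for some $m$ and some $n\geq 1$ [MY].
* **(F3)** An affine path algebra is derived equivalent to a canonical algebra whose weighted projective line has canonical bundle of negative degree [GL].

Fact (F1) is a normal form that does not involve the Serre functor. We use it only after proving that there is at most one cycle. Facts (F2) and (F3) are used only in §7, as in [P].

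## 2. The counting lemma

In §§2–6, $A$ is $(l,m,n)$-Serre cyclotomic and $s=m/n$.

**Lemma.** For each $X\in\operatorname{perf}A$ there is a finite set of perfect objects with the following property. For every $N\in\mathbb Z$, the object
$$Z_N=\nu^NX[-\lfloor sN\rfloor]$$
is an iterated extension of $O((1+|N|)^{l-1})$ members of the set. Repetitions are allowed, but shifts are not.

*Proof.* As in [P], put $F=\nu^{-n}[m]$, $X_0=X$ and $X_i=\operatorname{Cone}(f_i)\otimes X_{i-1}$. Then $X_l=0$, and there are triangles
$$F^kX_i\to F^{k+1}X_i\to F^kX_{i+1}\to\qquad(k\in\mathbb Z,\ 0\le i<l).$$
Hence $F^kX_i$ is an iterated extension of $X_i$ and $|k|$ objects of the form $F^jX_{i+1}$ or $F^jX_{i+1}[-1]$, with $|j|\le|k|$. Repeating this, we see that $F^kX$ is an iterated extension of at most $1+|k|+\dots+|k|^{l-1}$ objects $X_i[-a]$ with $0\le a\le i<l$.

Finally, write $N=r-kn$ with $0\le r<|n|$. Then $Z_N=\nu^rF^kX[-\lfloor sr\rfloor]$, and $r$ takes finitely many values. ∎

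Apply $\operatorname{Hom}^*(Y,-)$ and use that $A$ is proper. For all $X,Y\in\operatorname{perf}A$ we obtain a constant $c$ such that, for all $N\in\mathbb Z$,
$$\dim\operatorname{Hom}^*(Y,\nu^NX)\le c(1+|N|)^{l-1},\qquad \operatorname{Hom}^j(Y,\nu^NX)=0\ \text{ if }|j+sN|>c.\tag{1}$$

Taking $Y=A$ and letting $N$ run through the multiples of $a$ gives
$$X\ne0,\quad \nu^aX\cong X[b],\quad a>0\qquad\Longrightarrow\qquad b/a=s.\tag{2}$$

## 3. Proof of (a)

Take $X=A$ and fix $t$. The Lemma and subadditivity give $\delta_t(Z_N)=O(N^{l-1})$.

The Lemma also shows that all $Z_N$, including $Z_0=A$, have their cohomology in one interval $[-c,c]$. Since $Z_N\neq0$, any expression of $Z_N\oplus Z'$ as an iterated extension of objects $A[n_i]$ has some $|n_i|\le2c$. So $\delta_t(Z_N)\ge e^{-2c|t|}$.

Shifting back, we find $C=C(t)>0$ with
$$C^{-1}e^{sNt}\ \le\ \delta_t(\nu^NA)\ \le\ C\,N^{l-1}e^{sNt}\qquad(N\ge1).\tag{3}$$
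Taking logarithms gives both assertions. ∎

So far we have used no property of $DA$ beyond those in the definition. The same proof therefore gives the version for arbitrary cyclotomic bimodules in [P].

## 4. Proof of (b)

Regard complexes of $A$-modules as complexes of $T$-modules via $T\to A$. Put
$$L=A/\operatorname{rad}A=T/\operatorname{rad}T,\qquad b_j(X)=\dim\operatorname{Hom}^j_T(X,L).$$
The $A$-module $L$ is perfect because $A$ has finite global dimension.

Tensoring $0\to DA\to T\to A\to0$ with $X\in\operatorname{perf}A$ gives a triangle of complexes of $T$-modules
$$T\otimes X\to X\to\nu X[1]\to .$$
(This is the first step of a relative bar resolution; compare [CDIM].) By adjunction, $\operatorname{Hom}^j_T(T\otimes X,L)=\operatorname{Hom}^j_A(X,L)$. Hence
$$b_j(X)\le\dim\operatorname{Hom}_A^j(X,L)+b_{j-1}(\nu X).$$

Iterate this from $X=L$. We have $b_{-1}(\nu^{j+1}L)=0$, because $\nu^{j+1}L$ has no cohomology in positive degrees. Therefore
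$$b_j(L)\le\sum_{N=0}^j\dim\operatorname{Hom}_A^{j-N}(L,\nu^{-N}L).$$

By (1), each term is at most $c(1+j)^{l-1}$, and it vanishes unless $|j-(1+s)N|\le c$. For $j>c$, the number of such $N$ is bounded independently of $j$. Thus $b_j(L)=O(j^{l-1})$.

If $R_\bullet$ is the minimal projective resolution of $V$, then $R_j$ has at most
$$\dim\operatorname{Ext}^j_T(V,L)\le\operatorname{length}(V)\,b_j(L)$$
indecomposable summands. This proves (b). ∎

## 5. Proof of "only if" in (c)

Let $A=KQ/I$ be as in (c). Thus $A$ is finite-dimensional, and smoothness amounts to finite global dimension. Write $|p|$ for the degree of a path $p$. The projective $P_v=Ae_v$ has as basis the nonzero paths starting at $v$.

We compute $s$ in two ways using (2). The comparison is suggested by the formula of [CES], but we do not use that formula.

Consider the maximal nonzero paths of positive length. Since $A$ is gentle, together they use each arrow exactly once and visit each vertex at most twice. Add trivial paths until each vertex is visited exactly twice. Call the resulting paths **threads** and the visits **positions**. For a position $x$, let $\bar x$ be the other position at the same vertex.

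There are $2|Q_0|-|Q_1|$ threads. The nonzero paths of positive length correspond bijectively to the pairs $x<y$ of positions on a common thread.

Let $U_x$ be the uniserial graded module whose basis is the positions $\ge x$ on the thread of $x$, with top in degree $0$. For a thread $w$ with first position $x$, put $V_w=U_x$.

### Step 1. The value of $s$

This is a graded form of the computation of Avella-Alaminos and Geiss [AG].

Let $x$ be a position at $v$. The kernel of $P_v\to U_x$ is zero if $\bar x$ is last on its thread. Otherwise it is $U_{x'}[-|a|]$, where $a$ is the arrow from $\bar x$ to the next position $x'$.

The partial map $x\mapsto x'$ is injective, and its image consists of the positions that are not first. It has no cycles, because the global dimension is finite. So it partitions the positions into chains $x_0\mapsto\dots\mapsto x_r$, where $x_0$ is first on a thread $w$ and $\bar x_r$ is last on a thread $\pi w$. The map $\pi$ is a permutation of the threads, and each arrow is used in exactly one chain.

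The arrows $a_1,\dots,a_r$ of this chain are the differentials in the minimal projective resolution of $V_w$. Applying $\operatorname{Hom}_A(-,A)$ gives the same construction for $A^{\rm op}$, started at $\bar x_r$. This resolves a shift of $DV_{\pi w}$. Hence $\nu V_w$ is $V_{\pi w}$ with its socle placed in degree $\sum_i|a_i|-r$. That is,
$$\nu V_w\cong V_{\pi w}[d_w],\qquad d_w=|\pi w|+\sum_{i=1}^r(1-|a_i|).\tag{4}$$

By (2), the average of $d_w$ over each $\pi$-orbit is $s$. When we sum over all threads, the degrees of the arrows cancel and $\sum_wd_w=|Q_1|$. Therefore
$$s=\frac{|Q_1|}{2|Q_0|-|Q_1|}.\tag{5}$$

### Step 2. A formula for $\nu$

Let $E=\prod_w\operatorname{End}_K(V_w)$, with matrix units $u_{yx}$. The action map $A\to E$ sends $e_v$ to $u_{xx}+u_{\bar x\bar x}$, where $x,\bar x$ are the positions at $v$. It sends the path from $x$ to $y>x$ to $u_{yx}$. So $A\subset E$ and $\dim E=2\dim A$. (For such embeddings, compare [BD, N].)

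Let $\operatorname{str}$ be the supertrace on $E$. Choose a diagonal matrix $\epsilon$ with entries $\pm1$ such that $\operatorname{str}(\epsilon e_v)=0$ for all $v$. Then $\sigma(a)=\epsilon a\epsilon$ multiplies each path by a sign, so it is an automorphism of $A$ with $\sigma^2=1$.

The pairing $(b,b')\mapsto\operatorname{str}(\epsilon bb')$ on $E$ is nondegenerate and vanishes on $A\times A$. By the dimension count, $b\mapsto\operatorname{str}(\epsilon b\,\cdot)|_A$ identifies $E/A$ with $DA$. This map is right $A$-linear. By the graded cyclicity of $\operatorname{str}$, it is left $A$-linear after twisting by $\sigma$. We obtain an exact sequence of bimodules
$$0\to A\to E\to{}_\sigma DA\to0 .$$

Suppose that $B\in\operatorname{perf}A$ satisfies $E\otimes B=0$. Then ${}_\sigma(\nu B)\cong B[1]$. Twisting by $\sigma$ commutes with $\nu$, so $\nu^2B\cong B[2]$. By (2),
$$B\neq0\ \text{ and }\ E\otimes B=0\qquad\Longrightarrow\qquad s=1.\tag{6}$$

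### Step 3. There is at most one cycle

Suppose that $|Q_1|>|Q_0|$. Then $s>1$ by (5). We construct a band complex (compare [BM]) that contradicts (6).

Let $\Gamma$ be the graph whose vertices are the threads and whose edges are the elements of $Q_0$. The two ends of an edge are its two positions. This graph has more edges than vertices, and so does one of its components.

Choose an edge $\eta$ on a cycle of that component, and orient it. After deleting $\eta$, the component is still connected and still contains a cycle. So there are nonempty closed walks $\alpha$ and $\beta$, based at the head and the tail of $\eta$ respectively, which avoid $\eta$ and do not backtrack. Consider the cyclic walk
$$\gamma=\eta\,\alpha\,\eta^{-1}\beta\,\eta\,\alpha^{-1}\eta^{-1}\beta^{-1}.$$

At each *turn*, $\gamma$ enters a thread at one position and leaves it at a different one. The turns of $\eta\alpha^{-1}\eta^{-1}$ are the reverses of those of $\eta\alpha\eta^{-1}$, and likewise for $\eta^{-1}\beta^{\pm1}\eta$. Thus **each turn occurs as often as its reverse**.

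Let $v_i$, for $i\in\mathbb Z/r$, be the successive edges of $\gamma$. The two positions of the turn from $v_i$ to $v_{i+1}$ bound a path $p_i$ of positive length. Right multiplication by $p_i$ is a map between $P_{v_i}$ and $P_{v_{i+1}}$, directed from the later position to the earlier one. Put
$$B=\bigoplus_{i\in\mathbb Z/r}P_{v_i}[k_i],$$
and let $\partial$ be the sum of these maps, with the usual Koszul signs.

For $\partial$ to have degree $1$ we need $k_{i+1}-k_i=\pm(1-|p_i|)$, where the sign records the direction of the turn. Reverse turns contribute opposite numbers, so such integers $k_i$ exist.

Each $Ee_{v_i}$ is the sum of two columns of $E$, one for each position at $v_i$. The matrix unit $p_i$ maps one of the two columns involved in its turn isomorphically onto the other, and kills the remaining column of its source. So the underived tensor product of $E$ with $B$ is a direct sum of cones of isomorphisms, one for each turn. It is therefore an acyclic complex. Since it contains $B$, we also get $\partial^2=0$.

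The maps do not all point the same way around $\mathbb Z/r$. Hence $B$ has a finite filtration by dg submodules with quotients $P_{v_i}[k_i]$. So $B$ is perfect and computes derived tensor products, and $E\otimes B=0$. Finally $B\ne0$, because $(A/\operatorname{rad}A)\otimes B$ is a nonzero complex with zero differential.

This contradicts (6). Hence $|Q_1|\le|Q_0|$.

### Step 4. The grading

By (F1) and derived invariance, it remains to treat a graded path algebra of an acyclic quiver of type $\tilde{\mathbb A}$. Here $s=1$ by (5).

Deleting the anticlockwise arrows leaves clockwise paths, some possibly trivial. These are threads. The chain of each one uses a single anticlockwise arrow, which leads to the end of the preceding clockwise thread. So these threads form one $\pi$-orbit. Summing (4) over this orbit gives
$$0=\sum_w(d_w-1)=\sum_{a\text{ clockwise}}|a|\ -\sum_{a\text{ anticlockwise}}|a| .$$

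Hence there are integers $k_v$ with $|a|=k_{v'}-k_v$ for every arrow $a\colon v\to v'$. Shifting the projectives accordingly gives a derived equivalence with the path algebra in degree $0$. ∎

## 6. Proof of "only if" in (d)

Let $A=KQ$ be a graded path algebra, with $Q$ connected and acyclic. We use a variant of the method of subadditive functions [HPR].

Consider the map $P_i\to\nu P_i$ with simple image. Up to shifts of the summands, its kernel is $\bigoplus_{i\to j}P_j$ and its cokernel is $\bigoplus_{j\to i}\nu P_j$. The category of graded $A$-modules is hereditary, so the cone of this map is the direct sum of the cokernel and the shifted kernel.

Apply $\nu^N$ to the resulting triangle, and put $x_N(i)=\dim H^*(\nu^NP_i)$. Then
$$\sum_{i\to j}x_N(j)+\sum_{j\to i}x_{N+1}(j)\le x_N(i)+x_{N+1}(i).$$

For $0<z<1$, the numbers $y_i=\sum_{N\in\mathbb Z}z^{|N|}x_N(i)$ are positive, and they are finite by (1). Let $G$ be the symmetric adjacency matrix of the underlying graph of $Q$. Multiplying the inequality by $z^{|N|}$ and summing over $N$ gives, entrywise,
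$$z\,Gy\le2z^{-1}y .$$

So the spectral radius of $G$ is at most $2z^{-2}$. Letting $z\to1$, it is at most $2$. Thus the Tits form of $Q$ is positive semidefinite, which means that $Q$ is Dynkin or affine.

If $Q$ is a tree, shifting the projectives removes the grading. Otherwise $Q$ has type $\tilde{\mathbb A}$, and Step 4 of §5 applies. ∎

## 7. The "if" parts of (c) and (d)

Dynkin path algebras are Serre cyclotomic with $l=1$, by (F2). By (F3) and derived invariance, it remains to treat canonical algebras. We follow the Koszul argument of [P].

By [GL], a canonical algebra is $A=\operatorname{End}(\mathcal T)^{\rm op}$ for a tilting bundle $\mathcal T$ on a weighted projective line $\mathbb X$. Serre duality on $\mathbb X$ is given by a line bundle $\omega$. If $p$ is the least common multiple of the weights, then $\omega^p\cong\mathcal O(q\vec c\,)$, where $q=\deg\omega$ and $\mathcal O(\vec c\,)$ has two sections without a common zero.

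Define an exact functor from $\mathrm D^b(\operatorname{coh}\mathbb X)$ to the derived category of $A$-bimodules by
$$\Phi(\mathcal F)=\operatorname{RHom}(\mathcal T,\mathcal F\otimes_{\mathbb X}\mathcal T).$$
Since $\mathcal T$ is tilting, $\Phi(\mathcal O)=A$ and $\mathcal T\otimes_A\Phi(\mathcal G)\cong\mathcal G\otimes_{\mathbb X}\mathcal T$. Hence
$$\Phi(\mathcal F)\otimes_A\Phi(\mathcal G)\cong\Phi(\mathcal F\otimes_{\mathbb X}\mathcal G).$$
Serre duality gives $\Phi(\omega[1])\cong DA$.

If $q<0$, then $\omega^{-p}$ has two sections without a common zero. The tensor product of their cones is their Koszul complex, which is exact. Applying $\Phi$ gives $f_1,f_2\colon A\to(DA)^{\otimes-p}[p]$ with $\operatorname{Cone}(f_2)\otimes\operatorname{Cone}(f_1)=0$. So $A$ is $(2,p,p)$-Serre cyclotomic. This completes the proof of the Theorem. ∎

The same argument covers the other canonical algebras. It gives $(2,-p,-p)$ for $q>0$, using $\omega^p$, and $(1,p,p)$ for $q=0$.
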